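\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\bm{\sigma}}
\begin{document}
\title{Plasmino from collinear scattering in a warm massless Dirac system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the soft fermion spectrum of a warm, neutral, 2D massless Dirac system in a controlled expansion. If the Coulomb interaction is cut off by a gate at distance $d$, collinear three-particle states make the self-energy diverge as $\omega^{-1/2}$, and the Dirac line splits into a normal fermion and a plasmino. The propagator has a closed form with a single scale, the thermal mass $m$. Firstly, $m\propto\alpha^{4/3}$; for $N$ flavors and a near gate, $m\simeq4.4(N-1)^{2/3}(\alpha Td)^{4/3}T$. Secondly, the poles lie at $me^{-i\pi/6}\pm5k/6$ for small momentum $k$, with residue $2/3$ at $k=0$, where the spectral function has two peaks separated by a zero. Thirdly, the plasmino reaches the light cone at $k\simeq0.48m$. Higher orders are suppressed by power counting. In the classical theory that describes a distant gate, we prove that the sum of all vertex corrections vanishes in the weak-coupling limit. Without a gate the weak-coupling scale is $\alpha T$, and not the $\alpha^{3/4}T$ proposed earlier.
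\end{abstract}

{\bf keywords:} plasmino, massless Dirac system, collinear scattering, Landau damping.

\bigskip

In a hot quark-gluon or electron-positron plasma, a massless fermion acquires a thermal mass and its spectrum doubles \cite{klimov,weldon}. The additional branch, the plasmino, has the opposite relation between helicity and energy. At weak coupling it is described systematically by the hard-thermal-loop expansion \cite{bp}, while holographic models suggest that it disappears at strong coupling \cite{seo}. It is natural to look for this mode in a material such as graphene.

Liu, Chen, Zhang and Ma \cite{liu} proposed that warm intrinsic graphene has a narrow plasmino with energy $\epsilon_0\simeq1.15N^{1/2}\alpha^{3/4}T$, where $\alpha$ is the Coulomb coupling. Their calculation uses the zero-temperature polarization and omits the Bose factor of the exchanged quantum. It also expands for both $\epsilon_0\gg T$ and $\epsilon_0\gg N\alpha T$. These conditions read $N^{1/2}\alpha^{3/4}\gg1$ and $N^{1/2}\alpha^{1/4}\ll1$, and they cannot hold together. The existence of the mode was therefore left open.

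Calculations that include thermal screening have concentrated on scattering rates \cite{schuett,li}. It is known from transport theory that collinear scattering of 2D Dirac fermions is logarithmically singular \cite{collinear}, and a related mass-shell singularity occurs in 2D Fermi liquids \cite{chubukov}. The second-order self-energy has been studied for the honeycomb Hubbard model \cite{banerjee}. On the half-filled square lattice, where the Fermi surface is nested, it produces a thermal dip in the spectral function \cite{rohe}. In this Letter we show that for a \emph{soft} Dirac fermion the collinear singularity is a power law, strong enough to create a plasmino at arbitrarily weak coupling. To our knowledge, neither this mechanism nor the resulting spectrum has been obtained before.

We set $\hbar=v_F=k_B=1$ and consider $N$ two-component fermions at charge neutrality, with kinetic energy $\bs\cdot\bp$ and density-density interaction
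\begin{equation}\label{V}
V(q)=\frac{2\pi\alpha}{q}\left(1-e^{-2|q|d}\right),\qquad q>0,
\end{equation}
extended to negative $q$ as an even function. Graphene has $N=4$. Gates at nanometer distances have been realized \cite{kim}, and Ref.~\cite{liu} corresponds to $d=\infty$. Zero-temperature renormalizations are absorbed in $v_F$, in the coupling and in the normalization of the field. A state of energy $\epsilon=\pm p$ has velocity $\bv=\bp/\epsilon$, projector $P=(1+\bs\cdot\bv)/2$ and occupation $n=1/(e^{\epsilon/T}+1)$.

The first-order self-energy is regular. The retarded second-order self-energy, with its direct and exchange parts, is
\begin{align}\label{two}
\Sigma(\omega,\bk)=\sum_{\rm bands}\int\frac{d^2p_1d^2p_3}{(2\pi)^4}
&\left[NV_1^2P_1\,{\rm tr}(P_2P_3)-V_1V_2P_1P_3P_2\right]\nonumber\\
&\times\frac{(1-n_1)(1-n_2)n_3+n_1n_2(1-n_3)}{\omega-\epsilon_1-\epsilon_2+\epsilon_3},
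\end{align}
where $\bp_1+\bp_2-\bp_3=\bk$, $V_i=V(|\bp_i-\bk|)$ and ${\rm Im}\,\omega>0$. We need it for $|\omega|,k\ll\min(T,1/d)$. At $\omega=k=0$ the denominator vanishes when the null vectors $\epsilon_i(1,\bv_i)$ of particles 1 and 2 add up to that of particle 3. For nonzero momenta this requires $\bv_1=\bv_2=\bv_3$. If instead one internal momentum is as small as $\omega$, its phase space $\omega^2$ outweighs the denominator. All singular behavior therefore comes from the collinear region.

Put $\bv=\bv_3=(\cos\theta,\sin\theta)$. Let $x_i\in\mathbb{R}$ be the component of $\bp_i$ along $\bv$, and let $y$ be the transverse component of $\bp_1$. The signs of the $x_i$ label the bands, and the measure becomes $|x_3|\,dx_1dx_2\,dy\,d\theta$. To leading order $x_3=x_1+x_2$ and
\begin{equation}
\omega-\epsilon_1-\epsilon_2+\epsilon_3=z-\frac{y^2}{2\mu},\qquad z=\omega-\bv\cdot\bk,\qquad \mu=\frac{x_1x_2}{x_3}.
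\end{equation}
The important values $y\sim|\mu z|^{1/2}$ are small compared with the $x_i$ and large compared with $k$. Hence all three projectors reduce to $(1+\bs\cdot\bv)/2$. The statistical factor becomes $1/(4C_1C_2C_3)$, with $C_i=\cosh(x_i/2T)$. With the principal square root,
\begin{equation}\label{yint}
\int_{-\infty}^{\infty}\frac{dy}{z-y^2/2\mu}=\pi\sqrt{\frac{2|\mu|}{z}}\times
\begin{cases}-i,&\mu>0,\\ 1,&\mu<0.\end{cases}
\end{equation}
The particle-hole map $x_i\to-x_i$ reverses $\mu$ and leaves the other factors unchanged. We may thus replace Eq.~(\ref{yint}) by the mean of its two values, $\pi e^{-i\pi/4}\sqrt{|\mu|/z}$. Writing $\langle\cdots\rangle$ for the average over $\theta$, we obtain
\begin{equation}\label{main}
\boxed{\;G^{-1}(\omega,\bk)=\omega-\bs\cdot\bk-m^{3/2}e^{-i\pi/4}
\left\langle\frac{1+\bs\cdot\bv}{\sqrt{\omega-\bv\cdot\bk}}\right\rangle\;}
\end{equation}
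with
\begin{equation}\label{mass}
m^{3/2}=\frac{1}{64\pi^2}\int dx_1dx_2\,\frac{\sqrt{|x_1x_2x_3|}}{C_1C_2C_3}
\left[NV(x_1)^2-V(x_1)V(x_2)\right].
\end{equation}
After symmetrization in $x_1$ and $x_2$, the bracket equals $(N-1)V(x_1)^2+\frac12[V(x_1)-V(x_2)]^2$, so $m>0$. Since $m^{3/2}$ is quadratic in the interaction, $m\propto\alpha^{4/3}$.

At $\omega\sim m$ the self-energy in Eq.~(\ref{main}) is as large as the free term. We must therefore check that all other diagrams are smaller. We do so in two regimes.

The first is a \emph{near gate}, $Td\ll1$, with $N\ge2$. Here $V\simeq U=4\pi\alpha d$, and Eq.~(\ref{mass}) gives
\begin{equation}\label{near}
m=\left[\frac{(N-1)I}{64\pi^2}\right]^{2/3}U^{4/3}T^{7/3}\simeq4.4\,(N-1)^{2/3}(\alpha Td)^{4/3}\,T,
\end{equation}
where
\begin{equation}
I=6\int_0^\infty\!\!\int_0^\infty\frac{\sqrt{ab(a+b)}\;da\,db}{\cosh\frac a2\cosh\frac b2\cosh\frac{a+b}2}\simeq37.
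\end{equation}
For a contact interaction the first-order term vanishes by particle-hole symmetry. The $q$ dependence of $V$ bends the dispersion of thermal fermions by about $\alpha d^2T^3$, up to a logarithm. This is negligible compared with $m$ when $(Td)^2\ll\alpha$. The expansion parameter is $u=UT$.

To estimate the higher orders we set $T=1$, let $\omega\sim k\sim\delta$, and divide the loop integrals into momentum regions in the usual way \cite{bp,regions}. Lines far from the mass shell only renormalize local vertices. A line near the shell is either soft, with all components of order $\delta$, or hard. In a collinear group of hard lines $x\sim1$, $y\sim\delta^{1/2}$, and the frequency differs from $x$ by $O(\delta)$. Each of these propagators, retarded or statistical, counts at most as $1/\delta$. A soft loop counts as $\delta^3$ and a collinear loop as $\delta^{3/2}$.

A connected collinear subdiagram with $n$ vertices and $E$ soft legs has $2n-E/2$ lines and $n-E/2+1$ loops. Its common direction runs over the whole circle, which supplies one more factor $\delta^{-1/2}$. Its size is therefore at most
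\begin{equation}
u^n\delta^{\frac32(n-E/2+1)-(2n-E/2)-\frac12}=u^n\delta^{1-n/2-E/4}.
\end{equation}
A self-energy assembled from soft lines and $E_i$-leg vertices of size $w_i$ is of order $\delta\prod_i(w_i\delta^{E_i-3})$. At $\delta\sim m\sim u^{4/3}$, each collinear subdiagram thus contributes the factor
\begin{equation}\label{count}
u^{(n+3E-8)/3},\qquad n\ge2,\quad E\ge2.
\end{equation}
This is of order one only for $n=E=2$, which is Eq.~(\ref{two}). A bare vertex with four soft legs costs $u\delta$. Hard lines moving in different directions communicate through a soft retarded bubble, which costs $u$, or through real collisions. The collision rate is $u^2$ up to a logarithm, so collisions cost $u^2/\delta\sim u^{2/3}$.

Equation~(\ref{main}) is therefore the complete leading order, with relative corrections $O(u^{1/3})$. The expansion fails only within about $u^2T\ll m$ of the light cone, where the singularities are rounded. This argument is power counting of the kind that underlies hard thermal loops, and not a proof of convergence.

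At fixed $\alpha$ and $d$, all the near-gate conditions hold as $T\to0$. The coupling $\alpha$ need not be small, provided the ground state is the semimetal. Collinear fermions share one spinor, so flavor symmetry and antisymmetry allow only one contact amplitude between them. The first form of Eq.~(\ref{near}) then holds with $U$ equal to this renormalized amplitude.

The second regime is a \emph{distant gate} at weak coupling, $\alpha^{-1/4}\ll Td\ll\alpha^{-1}$. Now $|x_1|\sim1/d\ll T$ dominates Eq.~(\ref{mass}). We use $\int dx\,|x|/\cosh^2(x/2T)=8T^2\ln2$ and introduce the compressibility $\nu=NT\ln2/\pi$. Then
\begin{equation}\label{far}
m^{3/2}=\frac{T\nu}{4\pi}\int_0^\infty dq\,\sqrt q\,V(q)^2
=4\sqrt\pi(\sqrt2-1)\ln2\;N\alpha^2T^2\sqrt d .
\end{equation}
The exchanged quanta are highly occupied. They act as a classical Gaussian potential $\varphi$ produced by freely streaming carriers, whose density correlator is $T\nu J_0(qt)$. The corrections to this description are small throughout the stated window. Further polarization bubbles have relative size $\nu V\sqrt{q/m}\sim(\alpha Td)^{1/3}$. Exchange spreads the velocities by $O(\alpha)$, which has a relative effect $\alpha/(md)\sim\alpha^{-1/3}(Td)^{-4/3}$. Repeated scattering on a single carrier costs $\alpha/\sqrt{md}$, and momentum transfers of order $T$ contribute a fraction $(Td)^{-1/2}$.

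In this theory the vertex corrections can be controlled rigorously. The check matters, because a lowest-order self-energy can give a false doublet. For example, a static uniform Gaussian potential gives $\Sigma\propto1/\omega$ and two poles, although its exact spectral function is a single Gaussian.

We prove the following statement. \emph{Let $\varphi$ have zero mean and covariance $\lambda^2w(q)J_0(qt)$ in momentum space, with $w\ge0$ and}
\begin{equation}
0<m^{3/2}\equiv\frac{\lambda^2}{4\pi}\int_0^\infty dq\,\sqrt q\,w(q)<\infty .
\end{equation}
\emph{Let $g(t,\bk)$ be the averaged evolution operator of $i\partial_t\psi=(\bs\cdot\bp+\varphi)\psi$, given by the sum of all Wick pairings in its Dyson series. As $\lambda\to0$ at fixed $mt$ and $\bk/m$, it converges to the solution of}
\begin{align}
\partial_tg&=-i\bs\cdot\bk\,g-\int_0^tK(t-t')g(t')\,dt',\qquad g(0)=1,\label{volt}\\
K(t)&=\frac{m^{3/2}}{\sqrt{\pi t}}\left\langle(1+\bs\cdot\bv)e^{-i\bv\cdot\bk t}\right\rangle.\label{K}
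\end{align}
The transform $G=-i\int_0^\infty e^{i\omega t}g\,dt$ of this solution is exactly Eq.~(\ref{main}). For the potential (\ref{V}), with $d$ as the unit of length, $\lambda\propto\alpha Td$.

The proof follows the strategy used for kinetic limits in random potentials \cite{spohn}, here on the time scale $\lambda^{-4/3}$. A term with $n$ pairings has $2n$ ordered vertices and the sign $(-1)^n$. Line $j$ carries momentum $\bq_j$ and is open for a time $\tau_j$. Between successive vertices, for a time $\Delta_l$, the fermion evolves with the unitary matrix $\exp[-i\bs\cdot(\bk+\mathbf Q_l)\Delta_l]$, where $\mathbf Q_l$ is the sum of the open momenta. The inequality $|J_0(x)|\le\sqrt{2/\pi x}$ gives
\begin{equation}
\int\frac{d^2q}{(2\pi)^2}\,\lambda^2w(q)\,|J_0(q\tau)|\le m^{3/2}\sqrt{\frac{8}{\pi\tau}} .
\end{equation}
Summing over pairings frees the relative order of the lines and leaves a factor $1/n!$. The norm of the whole $n$-line contribution is thus at most
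\begin{equation}\label{dom}
\frac1{n!}\left[\frac43\sqrt{\frac8\pi}\,(mt)^{3/2}\right]^n .
\end{equation}
This bound is summable and does not depend on $\lambda$ at fixed $mt$. We may therefore take the limit diagram by diagram, using dominated convergence inside each diagram.

At fixed $\bq_j$ and fixed $m\Delta_l$, substitute
\begin{align}
J_0(q\tau)&=\frac{1}{\sqrt{2\pi q\tau}}\Big[\sum_{a=\pm1}e^{ia(q\tau-\pi/4)}+o(1)\Big],\nonumber\\
e^{-i\bs\cdot(\bk+\mathbf Q)\Delta}&=\sum_{b=\pm1}\frac{1+b\,\bs\cdot\hat{\mathbf Q}}{2}\,
e^{-ib(Q+\hat{\mathbf Q}\cdot\bk)\Delta}+o(1),\qquad\mathbf Q\ne0 .
\end{align}
The error terms vanish by dominated convergence. In the rescaled times $m\Delta_l$, the only remaining dependence on $\lambda$ is the phase
\begin{equation}
\exp\Big[\frac im\sum_l(m\Delta_l)\,\Phi_l\Big],\qquad\Phi_l=\sum_{j\ {\rm open}}a_jq_j-b_lQ_l ,
\end{equation}
which multiplies an integrable amplitude. Suppose two or more lines are open in some interval. Then $Q_l^2$ is a nonconstant analytic function of their angles, while $\sum a_jq_j$ does not depend on the angles. Hence $\Phi_l\ne0$ for almost all momenta, and the time integral tends to zero by the Riemann--Lebesgue lemma. This removes every crossed and every nested diagram.

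If a single line is open, the same argument leaves only $b=a$. With $\bv=a\hat\bq$, that line contributes
\begin{equation}
\int\frac{d^2q}{(2\pi)^2}\frac{\lambda^2w(q)}{\sqrt{2\pi q\tau}}\sum_{a=\pm1}e^{-ia\pi/4}\,
\frac{1+\bs\cdot\bv}{2}\,e^{-i\bv\cdot\bk\tau}=K(\tau).
\end{equation}
The surviving diagrams are strings of such lines that do not overlap in time. They are the iterates of Eq.~(\ref{volt}), which completes the proof.

We now extract the spectrum from Eq.~(\ref{main}). In the helicity channels $\bs\cdot\hat\bk=\pm1$, the inverse propagator is $D_\pm=\omega\mp k-\Sigma_\pm$. With $c=\cos\theta$,
\begin{equation}\label{hel}
\Sigma_\pm=m^{3/2}e^{-i\pi/4}\left\langle\frac{1\pm c}{\sqrt{\omega-kc}}\right\rangle
=\frac{m^{3/2}e^{-i\pi/4}}{\sqrt{\omega+k}}\;{}_2F_1\!\left(\tfrac12,1\pm\tfrac12;2;\tfrac{2k}{\omega+k}\right).
\end{equation}
Since $D_+(-\omega^*)=-D_-(\omega)^*$, it is enough to consider positive energies. A zero of $D_+$ is then the normal fermion, and a zero of $D_-$ is the plasmino.

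At $k=0$ we have $G^{-1}=\omega-m^{3/2}e^{-i\pi/4}\omega^{-1/2}$. Its zero, and the residue of $G$ there, are
\begin{equation}
\omega_0=me^{-i\pi/6},\qquad Z=\tfrac23 .
\end{equation}
The spectral function $A=-{\rm Im}\,G/\pi$ is
\begin{equation}\label{A}
A(\omega,0)=\frac{1}{\pi m}\,\frac{\sqrt{s/2}}{s^3-\sqrt2\,s^{3/2}+1},\qquad s=\frac{|\omega|}{m}.
\end{equation}
The substitution $r=s^{3/2}$ shows that its total weight is one. It vanishes at the Dirac point, where the free line was located. Its only maxima satisfy $5r^2-2\sqrt2\,r-1=0$, that is,
\begin{equation}
\omega=\pm\left(\frac{\sqrt2+\sqrt7}{5}\right)^{2/3}m\simeq\pm0.87m .
\end{equation}
The modes are damped, but the doublet is fully resolved. In real time, Eq.~(\ref{volt}) gives the Mittag-Leffler function $g(t,0)=\sum_n(-1)^n(mt)^{3n/2}/\Gamma(1+3n/2)$.

For $k>0$ we continue $D_\pm$ through the real half-line $\omega>k$ into the quadrant $\mathcal Q=\{{\rm Re}\,\omega>k,\ {\rm Im}\,\omega<0\}$. We show that \emph{$D_+$ has exactly one zero in $\mathcal Q$ for every $k$, while $D_-$ has exactly one for $k<0.41m$ and none for $k>0.59m$.}

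In $\mathcal Q$ the phase of $\omega-kc$ lies in $(-\pi/2,0)$. The integrand of $\Sigma_\pm$ therefore has its phase in $(-\pi/4,0)$, and that of $-\partial_\omega\Sigma_\pm$ has its phase in $(-\pi/4,\pi/2)$. It follows that ${\rm Re}\,\partial_\omega D_\pm>1$. Because $\mathcal Q$ is convex, integration along a segment shows that $D_\pm$ is one-to-one there. Each channel thus has at most one zero, and it is simple.

Now follow the zero from $\omega_0$ as $k$ increases. It stays finite, since $|\Sigma_\pm|\le m^{3/2}|\omega-k|^{-1/2}$. It cannot reach the real half-line, where ${\rm Im}\,D_\pm>0$. Nor can it reach the corner $\omega=k$, where $D_+$ diverges and ${\rm Im}\,D_->0$. On the remaining edge ${\rm Re}\,\omega=k$ we have ${\rm Re}\,D_+=-{\rm Re}\,\Sigma_+<0$. The normal pole therefore never leaves $\mathcal Q$.

Suppose the plasmino reaches this edge, and write $\omega+k=\Sigma_-=\rho e^{-i\beta}$, so that $2k=\rho\cos\beta$. Every $\omega-kc$ has modulus at most $\rho$ and phase in $[-\pi/2,-\beta]$. The phase of $\Sigma_-$ then obeys $-\beta\ge-\pi/4+\beta/2$, so $\beta\le\pi/6$. Its integrand lies in a sector of opening $\pi/4$, so $\rho\ge m^{3/2}\rho^{-1/2}\cos(\pi/8)$. Together these give
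\begin{equation}
k\ge\frac{\sqrt3}{4}\left(\cos\frac\pi8\right)^{2/3}m>0.41m .
\end{equation}
Conversely, $|\omega-kc|\ge k(1-c)$ throughout $\mathcal Q$. Any zero of $D_-$ there must satisfy
\begin{equation}
2k<|\Sigma_-|\le\frac{m^{3/2}}{\sqrt k}\left\langle\sqrt{1-c}\right\rangle=\frac{2\sqrt2}{\pi}\frac{m^{3/2}}{\sqrt k},
\end{equation}
so that $k<(\sqrt2/\pi)^{2/3}m<0.59m$. This proves the statement.

The dispersion relations at small momentum follow from
\[
\Sigma_\pm=\frac{\omega_0^{3/2}}{\omega^{1/2}}\left(1\pm\frac{k}{4\omega}+\frac{3k^2}{16\omega^2}+\cdots\right).
\]
The poles and their residues are
\begin{equation}\label{disp}
\omega_\pm=\omega_0\pm\frac56k+\frac{13}{144}\frac{k^2}{\omega_0}+O(k^3),\qquad
Z_\pm=\frac23\pm\frac{k}{9\omega_0}+O(k^2).
\end{equation}
The real part of $\omega_\pm$ is the energy, and minus its imaginary part is the damping rate. The three terms shown place the light-cone crossing ${\rm Re}\,\omega_-=k$ at $k\simeq0.48m$, within the bounds just proved. For $m\ll k\ll\min(T,1/d)$, the logarithmic singularity of the hypergeometric function gives
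\[
\Sigma_+\simeq\frac{(1-i)\,m^{3/2}}{\pi\sqrt k}\left[\ln\frac{32k}{\omega-k}-2\right].
\]
To logarithmic accuracy, the normal branch therefore approaches the light cone as
\begin{equation}
\omega_+-k\simeq(1-i)\,\frac{3m^{3/2}}{2\pi\sqrt k}\,\ln\frac km .
\end{equation}

We next remove the gate, which returns us to the system of Ref.~\cite{liu}, and take $N\alpha\ll1$. The integral in Eq.~(\ref{far}) now diverges at small $q$, and thermal screening must be kept. For $q,|z|\ll T$ the screened interaction is \cite{schuett}
\begin{equation}
V_R(z,q)=\frac{2\pi\alpha}{q+\kappa-\kappa z/\sqrt{z^2-q^2}},\qquad\kappa=2N\alpha T\ln2 ,
\end{equation}
where the root behaves as $z$ at infinity. The classical field has the spectrum $S(\Omega,q)=-(2T/\Omega)\,{\rm Im}\,V_R$. In units of $\kappa$, this theory depends on $N$ alone. Any soft energy it produces is thus $\alpha T$ times a function of $N$.

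The dispersion relation for $V_R$ gives
\[
\int\frac{d\Omega}{2\pi}\,\frac{S(\Omega,q)}{z-\Omega}=\frac Tz\left[V_R(z,q)-V_R(0,q)\right],
\]
so the one-loop self-energy is
\begin{equation}\label{coul}
\Sigma(\omega,0)=\frac{\alpha T\kappa}{2}\sum_\pm\int_0^\infty
\frac{q\,dq}{(q+\kappa)\big[(q+\kappa)\sqrt{(\omega\pm q)^2-q^2}-\kappa(\omega\pm q)\big]} .
\end{equation}
At $\omega=i\eta$ the real parts of the two terms cancel and their imaginary parts are equal. Putting $q=\kappa^2r^2/2\eta$, we find for $\kappa^2/T\ll\eta\ll\kappa$
\begin{equation}
\Sigma\to2i\alpha T\int_0^\infty\frac{dr}{r}\,{\rm Im}\,\frac{1}{re^{i\pi/4}-1}=-\frac{3\pi i}{2}\,\alpha T .
\end{equation}
This is a plain damping rate, of the kind studied in Ref.~\cite{schuett}. Screening has removed the $\omega^{-1/2}$ singularity. At large $N$ the rate is much smaller than $\kappa$, and the one-loop line is a single Lorentzian.

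A mode at $\alpha^{3/4}T$ can be excluded to all orders in the classical field. The function $g(t,0)$ is positive definite, so $A(\omega,0)$ is a probability distribution. Its second moment $-\partial_t^2g(0,0)$ is the variance of $\varphi$. For modes with $q<T$ this equals
\begin{equation}
T\int\frac{d^2q}{(2\pi)^2}\left[\frac{2\pi\alpha}{q}-\frac{2\pi\alpha}{q+\kappa}\right]=\alpha T\kappa\ln\left(1+\frac T\kappa\right).
\end{equation}
By Chebyshev's inequality, the weight at $|\omega|\gtrsim\alpha^{3/4}T$ is $O(\alpha^{1/2}\ln\alpha^{-1})$ and vanishes with the coupling. We have not determined the ungated line shape for $N=4$, nor treated the ungated system at strong coupling.

The gated system resembles a QED or QCD plasma \cite{klimov,weldon} in two ways. Its two branches coincide at $k=0$, and the plasmino is the lower one, with a negative group velocity at small $k$. The linear splitting in Eq.~(\ref{disp}) contrasts with the near degeneracy reported in Ref.~\cite{liu}.

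There are also three differences from QED and QCD. Firstly, the mass comes from three collinear fermions and not from a fermion and a photon, so it scales as $\alpha^{4/3}$ and not as $\alpha^{1/2}$. Secondly, the slopes are $\pm5/6$ and the residues are $2/3$, in place of $\pm1/3$ and $1/2$. The damping is of leading order, and its ratio to the energy at $k=0$ is the universal number $1/\sqrt3$. Thirdly, the plasmino crosses the light cone at a finite momentum, whereas in QED and QCD it approaches the cone only asymptotically.

In summary, a warm neutral Dirac system with gate-screened interactions has a plasmino. Its energy, damping and residue follow from the single propagator (\ref{main}), with the thermal mass (\ref{mass}). The result is the leading term of an expansion whose parameter vanishes as $T\to0$ for a near gate. For a distant gate it is the proved limit of the full vertex series of the classical theory.

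The most direct signature is the doublet (\ref{A}) in momentum-resolved tunneling at the Dirac point, with a splitting that grows as $T^{7/3}$ for a near gate. For graphene with $\alpha=0.5$, $d=1$~nm and $T=100$~K, Eq.~(\ref{near}) gives $m\sim0.1$~meV. This is only an order of magnitude, since $u^{1/3}\simeq0.4$ at these values. Disorder broadening, and the trigonal warping of thermal carriers, must also be smaller than $m$.

\end{document}
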